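# A ferromagnetic phase between the Kondo lattice and the single-layer t-J model: Rigorous results for mixed-dimensional ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed-dimensional (mixD) optical lattices have been proposed as a bridge between Kondo lattice physics and the single-layer $t$-$J$ model, with the latter reached at Kondo coupling $J_K\gg t$. We prove that in ladders this bridge crosses a magnetic phase transition, and we locate it. For any filling $0<n<1$ and $J_K/t$ above a threshold that is independent of the length, the ladder is a partially polarized ferromagnet with magnetization exactly $(1-n)/2$ per rung, provided the impurity exchange $J_I$ stays below $\gamma_*(n)t^2/J_K$. Above this value the antiferromagnetic correlations of the $t$-$J$ chain appear. The function $\gamma_*$ is explicit, and the boundary is asymptotically sharp. For identical layers the transition lies at $J_K\simeq\gamma_*(n)U/4$. The proof requires no sign rule, no spectral gap and no explicit ground state.

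---

When conduction fermions are fewer than the local spins they couple to, strong Kondo screening leaves some spins unpaired. The magnetism of these spins decides whether the system resembles a doped antiferromagnet or a ferromagnetic metal.

Lange *et al.* [1] recently proposed to study this regime with cold atoms in mixD bilayers and ladders. Building on Refs. [2,3], they identify the limit $J_K\gg t$ with a single-layer $t$-$J$ model. They leave open how this limit joins the Kondo lattice at finite $J_K$.

In one dimension there is a known competitor. A Kondo lattice with one conduction fermion is ferromagnetic [4], and Ref. [5] studies how a Heisenberg coupling destabilizes this state. At finite density, Sigrist *et al.* [6] derived a ferromagnetic exchange of order $t^2/J_K$ by degenerate perturbation theory, which controls $J_K\to\infty$ at fixed length. Yanagisawa and Harigaya [7] proved ferromagnetism at infinite repulsion using the Perron–Frobenius theorem. Any antiferromagnetic exchange along the legs violates the sign rule they need. With such exchange present, both ferromagnetic [8] and paramagnetic [2,9] behavior has been found numerically. Rigorous constructions of metallic ferromagnets such as Ref. [10] use fully polarized states, which have no spin fluctuations. The Kondo ferromagnet does have them.

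Here we prove that the ferromagnet survives exchange on both legs, at finite $J_K$ and for arbitrarily long ladders, and we determine where it gives way to the $t$-$J$ regime. To our knowledge neither statement has been proved before.

*Model.—* We consider the mixD $t$-$J$ ladder of Ref. [1] with $L$ rungs and open ends. The impurity leg $I$ is half filled, and the conduction leg $c$ holds $N$ fermions without double occupancy:

$$
\begin{aligned}
H={}&-t\sum_{x,\sigma}\mathcal P\,(c^\dagger_{x\sigma}c_{x+1,\sigma}+\mathrm{h.c.})\,\mathcal P
+J_c\sum_x\big(\mathbf S^c_x\cdot\mathbf S^c_{x+1}-\tfrac14n^c_xn^c_{x+1}\big)\\
&+J_I\sum_x\big(\mathbf S^I_x\cdot\mathbf S^I_{x+1}-\tfrac14\big)
+J_K\sum_x\big(\mathbf S^I_x\cdot\mathbf S^c_x-\tfrac14n^c_x\big).
\end{aligned}\tag{1}
$$

The usual three-site term of order $J_c$ may be included or omitted.

An occupied rung is a singlet or a triplet. A rung without a $c$-fermion carries a spin $1/2$, and we call it a *moment*. There are $M=L-N$ moments, numbered from left to right. Up to a constant, the Kondo term equals $J_KN_t$, where $N_t$ counts triplets.

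*Competing exchanges.—* We use three operators on moments $j$ and $j+1$:

- $Q_j$ projects their spins onto a singlet.
- $A_j$ projects onto configurations in which they are adjacent.
- $B_j$ moves a neighboring rung singlet across both of them, in either direction, when they are adjacent.

To second order in $t$, the spin-dependent energy is

$$
\frac{t^2}{J_K}\sum_jO_jQ_j,\qquad O_j=B_j-\gamma A_j,\qquad \gamma=\frac{J_IJ_K}{t^2}.\tag{2}
$$

To first order, the positions of the moments form a spinless Fermi sea of density $\rho=1-n$, where $n=N/L$. With $k_F=\pi\rho$, Wick's theorem gives the averages of $A_j$ and $B_j$ per moment,

$$
a=\frac{k_F^2-\sin^2k_F}{\pi k_F},\qquad b=\frac{2\sin^2k_F-k_F\sin2k_F}{\pi k_F}.\tag{3}
$$

Both are positive. Such averages are familiar from Refs. [6,11]. They suggest that the net exchange changes sign at

$$
\gamma_*(n)=\frac ba=\frac{2\sin^2k_F-k_F\sin 2k_F}{k_F^2-\sin^2k_F}.\tag{4}
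$$

This estimate does not determine the ground state of a long ladder. It neglects terms of total size $Lt^3/J_K^2$, while a long-wavelength magnon costs only about $t^2/(J_KL^2)$.

*Phase diagram.—* Let $E_0$ be the ground-state energy and $E(S)$ the lowest energy at total spin $S$.

**Theorem.** Fix $0<n<1$, $\Gamma>0$ and $\varepsilon>0$. There are positive constants $K_0,L_0,\eta,\gamma_0,\ell$ such that the following holds whenever

$$
J_K\ge K_0t,\qquad L\ge L_0,\qquad |N/L-n|\le\eta,\qquad 0\le J_c,J_I\le\Gamma t^2/J_K .
$$

**(a)** If $\gamma\le\gamma_0$, every ground state has total spin exactly $M/2$. Moreover $E(M/2+k)\ge E_0+kJ_K/2$ for $k\ge1$.

**(b)** If $\gamma\le\gamma_*(n)-\varepsilon$, the conclusions of (a) hold once $J_I$ is switched off on the $\ell$ outermost bonds at each end. For the unmodified ladder and $0<h\le J_K/4$, every ground state of $H-hS^z$ satisfies
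$$|S^z-M/2|\le 2\ell J_I/h.$$

**(c)** If $\gamma\ge\gamma_*(n)+\varepsilon$, every state with energy at most $E_0+Lt^3/J_K^2$ satisfies
$$
|\langle S^z\rangle|\le\varepsilon L,\qquad \Big|\frac1M\sum_j\langle Q_j\rangle-\ln2\Big|\le\varepsilon .
$$

Take $L\to\infty$ and then $h\to0^+$. The spontaneous magnetization per rung is exactly $(1-n)/2$ throughout region (b), and at most $\varepsilon$ in region (c). For small $\varepsilon$, the two regions are therefore separated by a phase transition. The value $\ln2$ is that of the Heisenberg antiferromagnet, which describes the spins of the $t$-$J$ chain at small $J/t$ [11].

The proof, given in the End Matter, has two main parts. First, we show that the exchange between *each* pair of consecutive moments is ferromagnetic. Second, we use valence bonds to separate the $M$ spins that carry the total spin from their cloud of virtual triplets. All corrections then contain singlet projectors of these $M$ spins, and the ferromagnetic exchange absorbs them.

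*Consequences for cold atoms.—* For identical layers, $J_c=J_I=4t^2/U$ and $\gamma=4J_K/U$. At large $U/t$ the ferromagnet extends from $J_K=K_0t$, or below, up to

$$
J_K^*\simeq\gamma_*(n)\,U/4.\tag{5}
$$

The function $\gamma_*$ behaves as $2n$ at low doping, equals $8/(\pi^2-4)\approx1.36$ at $n=1/2$, and tends to $2$ as $n\to1$.

Thus $J_K\gg t$ does not suffice to reach the $t$-$J$ ground state. At fixed filling, the natural hierarchy $t\ll J_K\ll U$ gives a ferromagnet. Antiferromagnetism requires low doping, $n\lesssim2J_K/U$, or an enhanced impurity tunneling. A ladder with $J_I=0$, as in the alternating geometry of Ref. [1], falls under (a).

*Conclusion and outlook.—* At large $U/t$, increasing $J_K$ takes the mixD ladder through a ferromagnetic phase before it reaches the $t$-$J$ regime. Equation (4) locates the boundary.

The constant $K_0$ is not explicit, so the theorem makes no numerical claim at $U/t=8$. It does not cover $J_K\lesssim t$, a conduction band with double occupancy, or the order of the transition. The conjecture of Ref. [1] on quantum criticality in two dimensions remains open.

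---

# End Matter

We set $t=1$ and $K=J_K$. Constants $C$ are independent of $K$ and $L$.

## A. Strong-coupling form of the Hamiltonian

Write the $c$-spin in the dual representation. An occupied rung is then a $2\times2$ matrix. The singlet is $\tau^0=\mathbb 1$, and the triplets are the Pauli matrices $\tau^{1,2,3}$. By their completeness relation, a hop from a rung in state $z$ onto a moment in state $\chi$ produces

$$
-\frac12\sum_{\mu=0}^3(z\tau^\mu\chi)\otimes\tau^\mu.\tag{A1}
$$

The first factor is the moment left behind. Singlets therefore hop with amplitude $-1/2$ and preserve the sequence of moment spins.

We perform a Schrieffer–Wolff transformation with finite-depth circuits. Let $h_x^\pm$ be the parts of the hopping on bond $x$ that raise or lower $N_t$. Conjugation by the gates $\exp[(h_x^--h_x^+)/K]$, on even and then odd bonds, removes $h_x^\pm$. A second circuit of the same kind, with gates $1+O(K^{-2})$, removes the terms of order $1/K$ that change $N_t$. Up to a constant, $H$ is thus unitarily equivalent to

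$$
H'=KN_t+\sum_XV_X.\tag{A2}
$$

Each $V_X$ acts on an interval $X$ of at most $r$ rungs, with $r$ an absolute constant. It conserves charge and is SU(2) invariant. Boundedly many terms meet each rung. The terms of order $1$ and $1/K$ conserve $N_t$, and the Taylor remainders have norm at most $CK^{-2}$.

At order $1/K$, the ordering of the gates only adds commutators with $N_t$. The conserving terms are therefore those of ordinary second-order perturbation theory. On triplet-free states they are as follows.

- A virtual triplet can hop back, which is spin independent.
- It can hop on. By (A1) this gives $-B_j\,\boldsymbol\tau_j\cdot\boldsymbol\tau_{j+1}/4K=B_j(Q_j-\frac14)/K$.
- The $J_I$ term gives $-\gamma A_jQ_j/K$ and spin-independent terms.
- The $J_c$ and three-site terms involve at most one moment, so they are spin independent by symmetry.

This proves Eq. (2). Where $J_I$ is switched off, $A_j$ is omitted from $O_j$.

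We will repeatedly *reset* rungs, that is, apply the channel that replaces a triplet by a singlet. A reset gains $K$ per triplet, leaves the moments alone, and affects only the $V_X$ that meet the reset rungs.

## B. The charge state near a given moment

Describe a configuration by the positions of the moments, the ordered list of their spins, and the ordered list of states of the occupied rungs. The positions define spinless fermions $a_x$ with densities $n_x$. Let $T=-\frac12\sum_x(a_x^\dagger a_{x+1}+\mathrm{h.c.})$, with ground-state energy $E_T$. Let $\mu=-\cos k_F$, and let $\xi$ be the one-body matrix of $T$ minus $\mu$.

Consider any sequence of ladders with $K,L\to\infty$ and $M/L\to\rho$, and any $\kappa\to0^+$. Let $\Xi_j$ be a linear combination of $1$, $A_j$ and $B_j$. Its coefficients are bounded and may depend on the position of the pair, but not on $j$. Put

$$
G=H'+\kappa\sum_{j\in\mathcal J}\Xi_j .
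$$

We treat the set $\mathcal J$ as an additional classical variable. Let $\mathcal E(M)$ be the minimum of $G$ over states and over $\mathcal J$, attained at $(\Phi,\mathcal J)$. By minimality,

$$
\langle\Xi_j\rangle_\Phi\le0\qquad\text{for all }j\in\mathcal J.\tag{B1}
$$

**Lemma 1.** (i) If $j\to\infty$ and $M-j\to\infty$, then $\langle A_j\rangle_\Phi\to a$ and $\langle B_j\rangle_\Phi\to b$.

(ii) If $j$ or $M-j$ is fixed, then $\langle B_j\rangle_\Phi$ has a positive limit, and the distance of moment $j$ from that end is bounded in probability.

*Proof. Step 1: an equation of motion.* Let $q(x)$ count the moments on rungs $1,\dots,x$. Let $F(k)$ equal $1$ for $|k|\le w/2$ and fall linearly to $0$ at $|k|=w$. Define

$$
\Phi_{xj}=F(q(x)-j)\Phi,\qquad p_{xj}=\big\|\mathbf 1[\,|q(x)-j|\le w+r\,]\,\Phi\big\| .
$$

Below, $o(1)$ refers to the sequence at fixed $w$ and is uniform in $x$ and $j$. Only terms straddling $x$ change $q(x)$, so

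$$
\|(G-\mathcal E(M))\Phi_{xj}\|\le Cp_{xj}/w .
$$

Let $\Pi$ project on the presence of a triplet within distance $r$ of a given rung, of the $i$th moment, or of the $i$th occupied rung. Measuring that position and resetting its neighborhood shows that $G-\mathcal E(M)\ge K\Pi-C$. Hence $\|\Pi\Phi\|=o(1)$ and $\|\Pi\Phi_{xj}\|=o(1)p_{xj}$.

Define $Y(f)$ as the annihilation operator $a(f)$ followed by an isometry on the lists. The isometry moves the $j$th spin to an ancilla, relabels $\mathcal J$ accordingly, and inserts a singlet as occupied rung number $x-j$. Indices are clipped to their allowed ranges. It commutes with $T$ and $N_t$.

The local terms of $G-T-KN_t$ are bounded, and are $o(1)$ in the absence of triplets. Such a term commutes with $Y(\delta_y)$ unless it contains $y$ or a list entry that $Y(\delta_y)$ displaces. On $\Phi_{xj}$, at most $C(w+|y-x|)$ entries are displaced. The bounds on $\Pi$ therefore give

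$$
\begin{gathered}
(G-\mathcal E(M)+\mu)\,Y(f)\Phi_{xj}=-Y(\xi f)\Phi_{xj}+e(f),\\
\|e(f)\|\le p_{xj}\Big[\frac{C\|f\|}{w}+o(1)\sum_y|f(y)|(1+|y-x|)^2\Big].
\end{gathered}\tag{B2}
$$

The same holds for $a^\dagger(f)$, with the signs of $\mu$ and $\xi$ reversed. In that case we insert an up spin and move one occupied rung to the ancilla, where it keeps its energy $0$ or $K$.

*Step 2: the chemical potential.* We have $G\ge T+(K-C)N_t-o(L)$. A triplet-free trial state then gives $\langle T\rangle_\Phi\le E_T+o(L)$. So the spatially averaged one-body density matrix converges to that of the Fermi sea.

Choose a normalized, finitely supported wave packet $f$ centered at $k_F$, with $\|\xi f\|$ arbitrarily small and Fermi-sea occupation between $1/3$ and $2/3$. Let $f_x$ be its translate to $x$. For large $w$, averaging over $x$ and $j$ yields a pair with $\|Y(f_x)\Phi_{xj}\|\ge p_{xj}/C>0$. By (B2), this vector is an approximate eigenvector, so $\mathcal E(M-1)\le\mathcal E(M)-\mu+o(1)$. Likewise $\mathcal E(M+1)\le\mathcal E(M)+\mu+o(1)$. Applying these bounds at $M\pm1$ gives

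$$
\mathcal E(M\pm1)\ge\mathcal E(M)\pm\mu-o(1).
$$

*Step 3: absence of quasiparticles.* Let $f=\varphi(\xi)\delta_y$, with $|y-x|$ bounded and $\varphi$ smooth and compactly supported in $(0,\infty)$. Integrating (B2) gives

$$
Y(f)\Phi_{xj}=\int_0^\infty e^{-s(G-\mathcal E(M)+\mu)}\,e(e^{-s\xi}f)\,ds .
$$

By Step 2, the semigroup has norm at most $e^{o(1)s}$. Both norms of $e^{-s\xi}f$ in (B2) decay exponentially in $s$, uniformly in $L$. Thus

$$
\|a(f)\Phi_{xj}\|\le\big(C_\varphi/w+o(1)\big)\,p_{xj}.\tag{B3}
$$

The same bound holds for $a^\dagger(f)$ when $\varphi$ is supported in $(-\infty,0)$.

Take the latter case with $y=x$ and $\varphi\ge0$, chosen so that $\{a_x,a^\dagger(f)\}=f(x)$ is bounded below uniformly in $x$. The Cauchy–Schwarz inequality then gives

$$
\|\Phi_{xj}\|^2\le C\|a^\dagger(f)\Phi_{xj}\|^2+C\|a_x\Phi_{xj}\|^2 .
$$

Let $m_j=\sum_x\|\mathbf 1[q(x)=j]\Phi\|^2$. Sum over $x$, using $\sum_xn_xF(q(x)-j)^2\le2w+1$. The result is

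$$
m_j\le(C/w+o(1))\max_im_i+Cw .
$$

A fixed large $w$ gives $\max_jm_j\le C$.

*Step 4: the bulk.* Let $j\to\infty$ and $M-j\to\infty$. For a number-conserving local operator $Z$ on rungs $1,2,\dots$, with translates $Z_x$, define along a subsequence

$$
\nu_k(Z)=\lim\sum_x\big\langle\mathbf 1[q(x)=j+k]\,Z_x\big\rangle_\Phi .
$$

We show that $\nu_k$ does not depend on $k$.

Let $P_F$ be the Fermi projector on $\ell^2(\mathbb Z)$. Square (B3) and sum over $x$. The result is $O(1/w)$, since $\sum_xp_{xj}^2\le Cw$. Also, $a(f)$ has norm $\|f\|$ and changes $q(x)$ by at most one. Letting $w\to\infty$ and approximating $(1-P_F)f$ in norm, we get for finitely supported $f$

$$
\limsup\sum_x\big\|\mathbf 1[q(x)=j+k]\,a(f_x)\Phi\big\|^2\le C\|P_Ff\|^2.\tag{B4}
$$

The same holds for $a^\dagger$ with $1-P_F$.

Let $f^R(y)\propto e^{ik_Fy}y^{-1/2}$ on $R<y<R'$, and $f^L(y)\propto ie^{ik_Fy}|y|^{-1/2}$ on $-R'<y<-R$, both normalized by positive constants. For $1/R'\ll|p|\ll1/R$,

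$$
\sum_{R<y<R'}y^{-1/2}e^{-ipy}\simeq\sqrt{\pi/|p|}\;e^{-i\pi\,\mathrm{sgn}(p)/4}.
$$

This range carries all of the norm as $R'/R\to\infty$, and in it $\hat f^L\simeq-\mathrm{sgn}(p)\hat f^R$ at momentum $k_F+p$. So $f^L+f^R$ lies in the filled band and $f^L-f^R$ in the empty band, up to an arbitrarily small error.

Take $s$ such pairs with disjoint supports that avoid $Z$. By (B4), projecting each pair onto the state with one particle in $(f^L+f^R)/\sqrt2$ changes any finite set of the $\nu_k$ arbitrarily little. After this projection, $q(x)$ is the sum of a binomial variable and an independent remainder. Hence

$$
\nu_k=\sum_i\beta_i\nu'_{k-i},\qquad \beta_i=2^{-s}\binom si,\qquad |\nu'_k(Z)|\le\|Z\|\,\nu_k'(1).
$$

Since $\nu_k(1)\le C$, any $\sqrt s$ consecutive values $\nu'_k(1)$ sum to at most $C\sqrt s$. Moreover $|\beta_{i+1}-\beta_i|\le Cs^{-1}e^{-(i-s/2)^2/s}$. It follows that $|\nu_{k+1}(Z)-\nu_k(Z)|\le C\|Z\|/\sqrt s$. As $s$ is arbitrary, $\nu_k=\nu$ for all $k$.

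Therefore, for every $w$,

$$
\frac{\nu(Z)}{\nu(1)}=\lim\frac{\sum_x\langle\Phi_{xj},Z_x\Phi_{xj}\rangle}{\sum_x\|\Phi_{xj}\|^2}.
$$

The denominator is at least of order $w$. By (B3), each quasiparticle occupation of the state on the right vanishes as $w\to\infty$, so this state tends to the Fermi sea. Since $\nu(n_1)=1$, we obtain $\nu(Z)=\langle Z\rangle_{\rm sea}/\rho$. The choices $Z=n_1n_2$ and $Z=-a_3^\dagger n_2a_1+\mathrm{h.c.}$, with $k=-1$, prove (i). Triplets near moment $j$ contribute $o(1)$ by Step 1.

*Step 5: the ends.* Apply (B3) with $x=j=1$ and let $w\to\infty$. The charge state near the left end converges to the half-infinite Fermi sea. That state almost surely contains infinitely many particles and vacancies. So for fixed $j$ the position of moment $j$ is bounded in probability, and $\langle B_j\rangle_\Phi$ converges to its value in that state.

This value is also the limit for the ground states $\phi>0$ of $T$. Choose a fixed initial segment that contains at least $j+1$ particles and one vacancy with probability at least $1/2$. Let $\sigma_0$ be the most likely such configuration of the segment. Cutting the bond at the end of the segment decreases $e^{-T}$ entrywise, so

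$$
\phi(\sigma,\cdot)\ge\langle\sigma|e^{-T_{\rm in}}|\sigma_0\rangle\,\phi',\qquad \phi'=e^{-(T_{\rm out}-E_T)}\phi(\sigma_0,\cdot).
$$

The vector $(T_{\rm out}-E_T)\phi$ is bounded uniformly in $L$, so Jensen's inequality bounds $\|\phi'\|$ below. The prefactor is positive for all $\sigma$ with the particle number of $\sigma_0$. Two such configurations are connected by $B_j$, and all entries of $B_j$ are nonnegative. The limit is therefore positive. The right end is treated in the same way. ∎

## C. An exchange inequality

Introduce $M$ auxiliary spins $1/2$, one attached to each moment in order. Let $\tilde Q_j$ be their singlet projectors, and put $D=\sum_j\tilde Q_j$.

**Lemma 2.** The constants of the Theorem can be chosen so that, in case (a) and for the modified ladder of case (b), some $c>0$ independent of $K$ and $L$ satisfies

$$
H_0:=H'\otimes1+\frac1K\sum_jO_j\otimes\tilde Q_j\ \ge\ E_0+\frac cKD.\tag{C1}
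$$

*Proof.* The $\tilde Q_j$ with even $j$ commute, and so do those with odd $j$. It therefore suffices to show $H'+(2/K)\sum_{j\in\mathcal J}(O_j-c)\ge E_0$ for all $\mathcal J$.

Suppose that no choice of constants works. Then there is a sequence of counterexamples with $K,L\to\infty$, $N/L\to n$ and $c\to0$. In addition, $\gamma\to0$ in case (a), and $\ell\to\infty$ in case (b). The minimizing sets $\mathcal J$ are nonempty, so (B1) provides labels $j$ with $\langle O_j\rangle_\Phi\le c$.

Along a subsequence, one of the two cases of Lemma 1 applies. In the bulk, $\langle O_j\rangle_\Phi\ge b-\gamma a-o(1)$, which stays away from zero. At an end, the term in $A_j$ tends to zero and $\langle B_j\rangle_\Phi$ has a positive limit. Both contradict $c\to0$. ∎

If $\phi$ has triplets on $p$ given rungs, resetting them and applying (C1) gives

$$
\langle\phi,(H_0-E_0)\phi\rangle\ge(K-C)\,p\,\|\phi\|^2+\frac cK\langle\phi,D\phi\rangle.\tag{C2}
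$$

For a pair $m$ of rungs, let $|m|$ be one plus their distance. Let $\tilde Q_m$ project on both rungs being moments whose auxiliary spins form a singlet. Writing a transposition as a product of adjacent ones gives $\tilde Q_m\le C|m|\sum_j\tilde Q_j$, where $j$ runs over the consecutive pairs spanned by $m$. Each such pair is spanned by at most $|m|$ pairs of size $|m|$. Hence

$$
\sum_m|m|^{-4}\tilde Q_m\le CD.\tag{C3}
$$

## D. Valence-bond representation

*Patterns.* Let $V=\mathbb C^2$. A moment has one leg $V$, its *input*. A triplet is the traceless part of $V\otimes V^*$, and has an input and an *output*. A singlet has no legs. We use the first fundamental theorem of invariant theory [12]: every U(2)-invariant map between tensor products of $V$ and $V^*$ is a linear combination of *wirings*, that is, products of Kronecker deltas pairing the legs.

A *pattern* $\alpha$ is an arrangement of moments, singlets and triplets, together with *links*. Each triplet sends one link from its output to the input of another rung, and no input receives two links. The links form cycles, and chains that end on moments. Each moment thus terminates one chain, possibly of length zero, and that chain starts at a free input.

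Given a state $\chi$ of the auxiliary spins, feed spin $j$ into the free input of the chain of moment $j$. Contract all links and project each triplet onto its traceless part. Call the result $\mathcal W(\alpha\otimes\chi)$, and put $|\alpha\rangle=\mathcal W(\alpha\otimes\uparrow\cdots\uparrow)$. In components, a chain applies a product $\tau^{a_k}\cdots\tau^{a_1}$ to its spin, and a cycle gives the trace of such a product with $k\ge2$. In particular $|\alpha\rangle\ne0$.

The map $\mathcal W$ commutes with SU(2). By the fundamental theorem, it maps auxiliary spin $S$ onto the whole physical spin-$S$ sector, for every $S\le M/2$.

Expand each $V_X$ as $\sum_dc_d\,d$. Here $d$ specifies an old and a new arrangement on $X$ and a wiring between them. We have $|c_d|\le C$, and $|c_d|\le CK^{-2}$ if $d$ changes $N_t$. Composing $d$ with $\alpha$ gives a pattern $d\alpha$, a number $l\le r$ of closed loops, and a permutation $g$ of the auxiliary spins. The permutation moves only spins whose chains meet $X$. We set $d\alpha=0$ if the arrangements do not match or if a triplet becomes linked to itself. The operator

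$$
\tilde H(\alpha\otimes\chi)=KN_t\,\alpha\otimes\chi+\sum_{X,d}c_d\,2^l\,d\alpha\otimes g\chi
$$

then satisfies $H'\mathcal W=\mathcal W\tilde H$. So each physical eigenvalue with spin $S\le M/2$ is an eigenvalue of $\tilde H$ with auxiliary spin $S$.

**Lemma 3.** Fix $d$, the links leaving the old triplets in $X$, and the types of their targets. There is an operator $R$ on the physical space, with $\|R\|\le C$, such that $R|\alpha\rangle=2^l|d\alpha\rangle$ for all patterns with these links. It moves moments only inside $X$.

*Proof.* The wiring acts on the tensor without traceless projections in $X$. We must recover that tensor from $|\alpha\rangle$. The given links form cycles inside $X$, and strings that end on a moment or on a triplet outside $X$.

A cycle contributes a fixed nonzero tensor. A string, together with its final rung, applies a fixed linear map to the legs joining it to the rest of the pattern. This map is injective. For a final moment, this holds because Pauli matrices are invertible. For a final triplet, it holds because the products of $k$ Pauli matrices span all $2\times2$ matrices for every $k\ge2$.

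Only finitely many such maps occur. Apply their left inverses, then their unprojected versions, then $d$, and finally the traceless projections. ∎

*Correlation equations.* For a set $\Lambda$ of links, write $\alpha\supset\Lambda$ if $\alpha$ contains these links and every target in $\Lambda$ that is not also an origin in $\Lambda$ is a moment. For an eigenvector $\psi=\sum_\alpha\alpha\otimes\psi(\alpha)$ of $\tilde H$ with eigenvalue $E$, put

$$
\psi_\Lambda=\sum_{\alpha\supset\Lambda}|\alpha\rangle\otimes\psi(\alpha).
$$

If all $\psi_\Lambda$ vanish, then $\psi=0$. To see this, take $\Lambda$ to be all links of $\alpha$ and project on the arrangement of $\alpha$.

Given $d$ and a pattern with $d\alpha\supset\Lambda$, follow the links of $\alpha$ forward from its triplets in $X$ and from the origins of $\Lambda$ outside $X$. Call the resulting set $\Lambda'$. The condition $d\alpha\supset\Lambda$, the number $l$ and the permutation $g$ depend only on $d$ and $\Lambda'$. Lemma 3 gives a hierarchy of Kirkwood–Salsburg type [13],

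$$
(E-KN_t)\psi_\Lambda=\sum_{X,d,\Lambda'}c_d\,R\,g\,\psi_{\Lambda'}.\tag{D1}
$$

*Weights.* Let $|e|$ be one plus the length of a link $e$, and put

$$
v(\Lambda)=\prod_{e\in\Lambda}\lambda|e|^6 .
$$

We will choose $\lambda$ large and then $K$ large, with $K^2\ge\lambda^r$. Constants $C$ do not depend on $\lambda$.

In a term of (D1), call a link of $\Lambda$ *rerouted* if it passes through the wiring. This includes every link with an end in $X$. There are at most $2r$ rerouted links. In $\Lambda'$, each of their ends outside $X$ is linked directly to $X$. Let $\delta_e$ be one plus the distance from $X$ to the nearer end of a rerouted link $e$. The factor $|e|^6$, divided by the corresponding factors of its replacements, is at most $C\delta_e^{-6}$.

The other new links of $\Lambda'$ form at most $r$ *free paths*. Each starts in $X$ and stops on reaching $X$, a moment, or an origin of $\Lambda$.

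Given $\Lambda$, a term is determined by the following data, which we call a *step* $s$:

- the interval $X$ and the wiring $d$;
- the nearer end of each rerouted link, and its route through $X$;
- the free paths.

The *contacts* of $s$ are the rungs of $X$, these nearer ends, and the final rungs of the free paths. There are at most $4r$ contacts. Let $p(s)$ be the number of interior rungs of the free paths, and define

$$
\zeta(s)=\prod_{\rm rerouted}\delta_e\prod_{\rm free}|e|,\qquad u(s)=\lambda^{-p(s)}\zeta(s)^{-6}.
$$

If $d$ changes $N_t$ by $k$, then $|\Lambda|-|\Lambda'|\le k-p(s)$ and $|c_d|\lambda^k\le C$. Therefore

$$
|c_d|\frac{v(\Lambda)}{v(\Lambda')}\le Cu(s),\qquad\sum_{s:\ X\text{ fixed}}u(s)\,\zeta(s)^4\le C.\tag{D2}
$$

The sum converges because $\sum_k k^{-2}<\infty$ and each additional link of a free path costs $C/\lambda$. By translation invariance, the same bound holds for the sum over all steps having a prescribed rung as a contact.

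## E. No ground state has spin below $M/2$

Assume (C1). Suppose that $\tilde H\psi=E_0\psi$ with auxiliary spin $S<M/2$. We show that $\psi=0$.

A *polymer* $P$ consists of a nonempty link set $\Lambda_P$ and one pair of rungs $m_P$, its *mark*. Its *points* are the ends of its links and of its mark. There are at most $4|\Lambda_P|$ of them. Let $\Delta(P)$ be one plus their diameter.

For a family $\mathcal A$ of polymers with disjoint points, put $\Lambda=\bigcup_P\Lambda_P$ and

$$
\begin{gathered}
\psi_{\mathcal A}=\prod_{P\in\mathcal A}\tilde Q_{m_P}\,\psi_\Lambda,\qquad
f(\mathcal A)=v(\Lambda)^2\|\psi_{\mathcal A}\|^2,\\
f(\mathcal A;m)=v(\Lambda)^2\|\tilde Q_m\psi_{\mathcal A}\|^2,\qquad
\mathcal D(\mathcal A)=v(\Lambda)^2\langle\psi_{\mathcal A},D\psi_{\mathcal A}\rangle .
\end{gathered}
$$

The empty family is allowed.

*Energy inequality.* Take the inner product of (D1) with $v(\Lambda)^2\psi_{\mathcal A}$. If $X$ contains no point of $\mathcal A$, write $g=1+(g-1)$ in the terms without rerouted links. The parts with $1$ sum exactly to $V_X\psi_\Lambda$. At most $C|\Lambda|$ intervals $X$ contain a point. For these we add and subtract the corresponding terms of $H_0$, at a cost $C|\Lambda|f(\mathcal A)$. The remaining terms fall into three classes.

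**1. Steps with a contact on some polymer.** Merge all polymers that contain a contact into one polymer $P'$. Its links are those of $\Lambda'$ that do not belong to the untouched polymers.

Commuting the marks through $Rg$, or through $R$ alone, moves only marks of touched polymers. It moves their ends only to moments in $X$ or to moments whose chains meet $X$. Keep the moved mark of the leftmost touched polymer, and bound the projectors of the other touched polymers by one.

This gives a new family $\mathcal A'$ with disjoint points. If $P_i$ are the touched polymers, then

$$
\Delta(P')\le C\zeta(s)\prod_i\Delta(P_i).\tag{E1}
$$

By (D2), the term is at most $Cu(s)\sqrt{f(\mathcal A)f(\mathcal A')}$, and the sum of $u(s)$ over this class is at most $C|\Lambda|$.

If $P'$ has no links, we say that the step *closes*. Then $f(\mathcal A')$ stands for $f(\mathcal A'';m)$, where $\mathcal A''$ consists of the untouched polymers and $m$ is the kept mark.

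**2. Other steps with an old triplet in $X$.** These carry the factor $g-1$, and $\Lambda'=\Lambda\cup\Lambda_1$ with a nonempty set $\Lambda_1$ of free links.

The operator $g-1$ acts on at most $r$ auxiliary spins. It annihilates their symmetric states from both sides. On the orthogonal complement, the sum of their pair-singlet projectors is bounded below. The term is therefore at most

$$
\frac C{v(\Lambda_1)}\sum_{m,m'}\sqrt{f(\mathcal A;m)\,f\big(\mathcal A\cup\{(\Lambda_1,m')\}\big)}.\tag{E2}
$$

Here $m$ and $m'$ run over pairs of contacts. Both $|m|$ and the size $\Delta$ of the new polymer are at most $C\prod_{e\in\Lambda_1}|e|$. As in (D2), for fixed $X$,

$$
\sum_{\Lambda_1}v(\Lambda_1)^{-1}\prod_{e\in\Lambda_1}|e|^4\le C/\lambda.\tag{E3}
$$

**3. Other steps with no old triplet in $X$.** These also carry $g-1$, and $\Lambda'=\Lambda$. Spin-independent terms have $g=1$ and drop out. By the two-sided bound just used, the terms of order $K^{-2}$ sum to at most $CK^{-2}\mathcal D(\mathcal A)$.

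There remain the local pieces of $O_jQ_j/K$. Write $Q_j=(1-\text{swap})/2$. The part with $g-1$ is then

$$
K^{-1}O_j(1-2Q_j)\otimes\tilde Q_j .
$$

The first summand supplies the exchange term of $H_0$. In the second, $Q_j|\alpha\rangle=0$ unless a link ends on one of the two moments, since otherwise both spins point up. Inclusion–exclusion over these one or two links gives further terms that obey (E2) and (E3).

Now apply (C2). In class 1, use the arithmetic–geometric mean inequality with a weight of order $K$. In (E2), use it with a weight of order $c\lambda/K$, followed by (C3). For large $K$ we obtain

$$
\frac K2|\Lambda|f(\mathcal A)+\frac c{2K}\mathcal D(\mathcal A)
\le\frac{C_1}K\sum_{s\text{ in class }1}u(s)f(\mathcal A')+\sum_P\sigma(P)f(\mathcal A\cup\{P\}).\tag{E4}
$$

The last sum runs over polymers disjoint from $\mathcal A$. Allowing all steps on $\mathbb Z$, we may take $\sigma$ translation invariant. By (E3),

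$$
\|\sigma\|\le\frac{CK}{\lambda^2},\qquad\text{where}\quad\|\sigma\|:=\sum_{P\text{ with a point at }0}\sigma(P)\Delta(P)^4 .
$$

After an arbitrarily small increase, $\sigma(P)>0$ for every $P$.

*Summation.* Define weights $\omega(P)$ on $\mathbb Z$ by iterating the following equation, starting from $\omega=0$:

$$
\frac K4|\Lambda_P|\,\omega(P)=\sigma(P)+\frac{C_1}K\sum_{(s,\{P_i\})\to P}u(s)\prod_i\omega(P_i).\tag{E5}
$$

The sum runs over all steps and all nonempty sets of touched polymers that merge into $P$.

To bound $\|\omega\|$, use translation invariance to fix $X$ instead of a point of $P$. This costs a factor at most $4|\Lambda_P|$, which cancels against the left side of (E5). Each contact lies on at most one polymer. Equations (D2) and (E1) therefore bound each iterate in terms of the previous one:

$$
\|\omega_{\rm new}\|\le\frac C{\lambda^2}+\frac C{K^2}\big[(1+\|\omega\|)^{4r}-1\big].
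$$

For large $\lambda$ and $K$, the iterates increase to a positive solution with $\|\omega\|\le C/\lambda^2$. The same count, applied to the steps that close with a given mark $m$, gives

$$
\frac{C_1}K\sum_{(s,\{P_i\})\to m}u(s)\prod_i\omega(P_i)\le\frac C{K\lambda^2}|m|^{-4}.\tag{E6}
$$

Multiply (E4) by $\Omega(\mathcal A)=\prod_{P\in\mathcal A}\omega(P)$ and sum over the finitely many families in the ladder. By (E5), the total coefficient of $f(\mathcal A')$ on the right is at most

$$
\sum_{P\in\mathcal A'}\Omega(\mathcal A'\setminus\{P\})\,\frac K4|\Lambda_P|\,\omega(P)=\frac K4|\Lambda'|\,\Omega(\mathcal A').
$$

The closing steps are bounded by (E6) and (C3). Hence

$$
\sum_{\mathcal A}\Omega(\mathcal A)\Big[\frac K4|\Lambda|f(\mathcal A)+\frac1K\Big(\frac c2-\frac C{\lambda^2}\Big)\mathcal D(\mathcal A)\Big]\le0 .
$$

Choose $\lambda^2>2C/c$. Every summand is then nonnegative and must vanish. The empty family gives $D\psi_\emptyset=0$. The families with one polymer give $\tilde Q_m\psi_\Lambda=0$ for all $m$ and all $\Lambda\neq\emptyset$.

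So every $\psi_\Lambda$ is symmetric in the auxiliary spins. Since $S<M/2$, all $\psi_\Lambda$ vanish, and $\psi=0$. The choices of $\lambda$ and $K_0$ did not involve $L$. ∎

## F. The magnetization plateau

For spin $M/2+k$ with $k\ge1$, use patterns in which exactly $k$ triplets send no link. Their outputs carry $\langle\downarrow|$, and all $M+k$ free inputs carry $|\uparrow\rangle$. No auxiliary spins are needed.

These patterns span the highest-weight vectors of spin $M/2+k$. This follows from the fundamental theorem, applied to maps out of $V^{\otimes(M+k)}\otimes V^{*\otimes k}$. A wiring either preserves the number of unlinked triplets or produces $\langle\downarrow|\uparrow\rangle=0$.

Give each unlinked triplet a formal link with $|e|=1$, whose only end is that triplet. Consider only sets $\Lambda$ that contain all $k$ formal links. Then each $\Lambda'$ in (D1) does so too. Lemma 3 still holds, because $\chi\mapsto(\langle\downarrow|\tau^a\chi)_{a=1,2,3}$ is injective. Equations (D1) and (D2) hold with $g=1$, so only class 1 of Sec. E occurs.

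For an eigenvector with eigenvalue $E$, choose $\Lambda$ to maximize $v(\Lambda)\|\psi_\Lambda\|$. The maximum is nonzero. Resetting the origins of $\Lambda$ and using (D2) gives

$$
E_0+(K-C)|\Lambda|-E\le C|\Lambda| .
$$

Since $|\Lambda|\ge k$, we find $E\ge E_0+kK/2$ for large $K$. Together with Sec. E, this proves (a) and the first claim of (b).

Now add a field $0<h\le K/4$ to the modified ladder. The lowest energy at a given $S^z$ exceeds that at $S^z=M/2$ by at least $h|S^z-M/2|$. Restoring the end bonds adds an operator between $-2\ell J_I$ and $0$. This proves the rest of (b). ∎

## G. The $t$-$J$ side

It suffices to prove (c) along any sequence with $K,L\to\infty$ and $N/L\to n$. Put $\bar O=b-\gamma a$, so that $\bar O\le-\varepsilon a$.

Fix $\varepsilon'>0$, and apply Lemma 1 with $\kappa=K^{-1/2}$ and $\Xi_j=\pm(O_j-\bar O)+\varepsilon'$. By (B1), the minimizing set $\mathcal J$ has $o(L)$ elements. On triplet-free states $H'=T+O(L/K)$, and also $E_0=E_T+O(L/K)$. Hence, for every $\mathcal J$,

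$$
T-E_T+\kappa\sum_{j\in\mathcal J}\Xi_j\ge-CL/K-\kappa\,o(L).
$$

Diagonalize the even and the odd $Q_j$ in turn, and finally let $\varepsilon'\to0$. Every triplet-free state with $\langle T\rangle\le E_T+CL/K$ then satisfies

$$
\sum_j\langle O_jQ_j\rangle=\bar O\sum_j\langle Q_j\rangle+o(L).\tag{G1}
$$

Take a state with $\langle H'\rangle\le E_0+L/K^2$ and reset all rungs. Its energy changes by at most $-(K-C)\langle N_t\rangle+CL/K^2$. It follows that $\langle N_t\rangle=o(L)$. The reset state has energy at most $E_0+CL/K^2$, so (G1) applies to it.

We use the following result on the Heisenberg chain [14]. At $S^z=mM$, the largest eigenvalue of $M^{-1}\sum_jQ_j$ converges to a concave function of $m$. This function equals $\ln2$ at $m=0$ and is strictly smaller elsewhere.

Keep the charge state of the reset state, and replace its spins by the Heisenberg ground state. By Sec. A and (G1), the energy changes by

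$$
K^{-1}\bar O\Big(M\ln2-\sum_j\langle Q_j\rangle\Big)+o(L/K).
$$

The energy cannot fall below $E_0$, and $\bar O\le-\varepsilon a$. Therefore $\sum_j\langle Q_j\rangle=M\ln2+o(L)$. The quoted result then gives $\langle S^z\rangle=o(L)$.

The reset leaves each $Q_j$ unchanged and changes $\langle S^z\rangle$ by at most $\langle N_t\rangle$. The circuits of Sec. A commute with $S^z$ and change $\sum_jQ_j$ by $O(L/K)$ in norm. This proves (c). ∎

## References

[1] H. Lange, E. Demler, J. von Delft, A. Bohrdt, and F. Grusdt, arXiv:2512.09926.

[2] A. E. Sikkema, I. Affleck, and S. R. White, Phys. Rev. Lett. **79**, 929 (1997).

[3] H. Schlömer *et al.*, arXiv:2406.02551.

[4] M. Sigrist, H. Tsunetsugu, and K. Ueda, Phys. Rev. Lett. **67**, 2211 (1991).

[5] M. Frakulla, J. Strockoz, D. S. Antonenko, and J. W. F. Venderbos, arXiv:2408.16752.

[6] M. Sigrist, H. Tsunetsugu, K. Ueda, and T. M. Rice, Phys. Rev. B **46**, 13838 (1992).

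[7] T. Yanagisawa and K. Harigaya, Phys. Rev. B **50**, 9577 (1994).

[8] S. Moukouri, L. Chen, and L. G. Caron, arXiv:cond-mat/9511069.

[9] S. Moukouri and L. G. Caron, Phys. Rev. B **54**, 12212 (1996).

[10] A. Tanaka and H. Tasaki, Phys. Rev. Lett. **98**, 116402 (2007).

[11] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[12] H. Weyl, *The Classical Groups* (Princeton University Press, 1939).

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[14] C. N. Yang and C. P. Yang, Phys. Rev. **147**, 303 (1966); **150**, 321 and 327 (1966).
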